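\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
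\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vanishing discount without regularity]{The vanishing discount problem for nonlocal Hamilton--Jacobi equations without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider discounted Hamilton--Jacobi equations on the torus with an arbitrarily degenerate L\'evy--It\^o operator and a merely continuous convex Hamiltonian. We prove that the minimal solutions converge uniformly as the discount vanishes, provided that the Hamiltonian is superlinear, or that it is coercive and the operator is symmetric. We assume no a priori estimate, no comparison principle and no solvability of the critical equation. Under the usual uniqueness condition the minimal solution is the only one. Examples show that in this generality the solutions can be discontinuous, and that coercivity without symmetry does not give convergence.
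\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the limit $\gl\to0^+$ in the equation
\begin{equation}\label{El}
\gl u-\II u+H(x,Du)=c\quad\text{in }\Td.\tag{E$_\gl$}
\end{equation}
The Hamiltonian $H$ is continuous and convex in the momentum, and
\[
\II\varphi(x):=\int_{\R^d}\big(\varphi(x+j(x,z))-\varphi(x)-\one_B(z)\,j(x,z)\cdot D\varphi(x)\big)\,\nu(dz)
\]
is a L\'evy--It\^o operator, subject only to the conditions (N) and (J) of Section \ref{sec:nonlocal}. No ellipticity is required. We call $\II$ \emph{symmetric} if, on the unit ball $B$, the measure $\nu$ is even and $j$ is odd in $z$. This covers the fractional Laplacians, in all or in some of the variables, as well as $\II=0$. The \emph{critical constant} is
\begin{equation}\label{defc}
c:=\inf_{\varphi\in C^2(\Td)}\ \max_{x\in\Td}\big(-\II\varphi(x)+H(x,D\varphi(x))\big),\tag{c}
\end{equation}
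and the \emph{critical equation} is
\begin{equation}\label{E0}
-\II u+H(x,Du)=c\quad\text{in }\Td.\tag{E$_0$}
\end{equation}
Solutions are bounded, possibly discontinuous, viscosity solutions.

Davini and Ishii \cite[Theorem 1]{DI} proved that the solutions of \eqref{El} converge, assuming that solutions exist for all $\gl\in[0,1)$ and share a common Lipschitz constant. Our main result needs only a growth condition on $H$.

\begin{main}\label{thm1}
Let $H\in C(\Td\times\R^d)$ be convex in the momentum, and assume that
\begin{itemize}
\item[\bf(A)] $H$ is superlinear, \quad or
\item[\bf(B)] $H$ is coercive and $\II$ is symmetric.
\end{itemize}
Then \eqref{El} has a minimal solution $u_\gl$ for every $\gl>0$, and $u_\gl$ converges uniformly on $\Td$, as $\gl\to0^+$, to a solution $u_0$ of \eqref{E0}.

Every Lipschitz solution of \eqref{El}, $\gl>0$, coincides with $u_\gl$. If $H$ also satisfies
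\begin{equation}\label{H1}
|H(x,p)-H(y,p)|\le\omega\big(|x-y|(1+|p|)\big)\quad\text{for some modulus }\omega,\tag{H1}
\end{equation}
or the weaker condition {\rm(U)} of Section \ref{sec:unique}, then $u_\gl$ is the only solution of \eqref{El}, and $u_\gl$, $u_0$ are continuous.
\end{main}

The limit is characterized by Mather measures in Theorem \ref{thm:conv}. The theorem of \cite{DI} follows from case (A) by modifying $H$ for large $|p|$, see Section \ref{sec:recover}. The next result shows that Theorem \ref{thm1} does not reduce to that theorem, and that its two restrictions, to minimal solutions and to symmetric operators in (B), are there for a reason.

\begin{main}\label{thm2}
There are continuous, convex, coercive Hamiltonians with the following properties.
\begin{itemize}
\item[(i)] $d=1$, $\II=-(-\Delta)^{1/2}$, \eqref{H1} holds, and \eqref{E0} has a continuous solution that is not Lipschitz.
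\item[(ii)] $d=3$, $\II$ is a fractional Laplacian of any given order $s\in(1,2)$, and \eqref{El} has no continuous solution for any small $\gl\ge0$, whatever the constant on its right-hand side.
\item[(iii)] $d=3$, $\II$ is not symmetric, \eqref{H1} holds, \eqref{E0} has a smooth solution, and yet $u_\gl(x)$ has no limit at some point $x$.
\end{itemize}
\end{main}

The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. For $\II=0$, convergence of the whole family was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} for every continuous, convex, coercive Hamiltonian. Case (B) extends their theorem on the torus, with the same hypotheses on $H$, to all symmetric operators. Convexity cannot be omitted \cite{Z}. Second-order equations were treated in \cite{MT,IMT}, and the duality method of \cite{IMT,IS} was adapted to nonlocal equations in \cite{DI}. All these convergence theorems take their compactness from equicontinuity. For degenerate nonlocal equations, equicontinuity has been derived from power-like growth of $H$: see \cite{BKLT} for growth exceeding the order of $\II$, and \cite{BLT,CLLT} for superlinear growth together with structure conditions in $x$. The application in \cite{DI} rests on \cite{BLT}.

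By Theorem \ref{thm2}(ii), equicontinuity is false under our hypotheses. We replace it by an averaged estimate, Theorem \ref{thm:key}: bounded subsolutions are uniformly upper semicontinuous in $L^1(\mu)$, uniformly over the closed measures $\mu$ of bounded action. The proof has two parts. First, for $\mu$-most $(x,\xi)$, a subsolution cannot increase much in a small cone with vertex $x$ and axis $-\xi$. This is enough in case (A). Second, if $\II$ is symmetric, an entropy estimate for $\mu$ and a Hardy-type inequality show that the cone sees the same values as a full ball. A representation formula then turns the averaged estimate into compactness of $(u_\gl)$ in the sup norm. The identification of the limit follows the argument of \cite{DFIZ,DI}.

We also need a commutator estimate for $\II$, in the spirit of DiPerna and Lions \cite{DL}. It answers affirmatively the question in \cite[Remark C.2]{DI} on the smoothing of subsolutions, see Proposition \ref{prop:smooth}.

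Section \ref{sec:prelim} fixes the setting. Section \ref{sec:dual} constructs the minimal solutions and represents them by closed measures. The averaged estimate is proved in Section \ref{sec:key}, Theorem \ref{thm1} in Section \ref{sec:asym}, and Theorem \ref{thm2} in Section \ref{sec:ex}. Two appendices contain the proofs of the regularization lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Functions on $\Td=\R^d/\Z^d$ are identified with periodic functions on $\R^d$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B=B_1$, $t_\pm=\max\{\pm t,0\}$ and $\osc v=\sup v-\inf v$. The upper and lower semicontinuous (usc, lsc) envelopes of $v$ are $v^*$ and $v_*$. For bounded $v$ we set
\[
M_\eps v(x):=\sup_{w\in\R^d}\Big(v(x+w)-\frac{|w|^2}{\eps^2}\Big).
\]
This function is semiconvex and nondecreasing in $\eps$. It satisfies $v\le M_\eps v\le\sup v$ and $\Lip(M_\eps v)\le2\sqrt{\osc v}/\eps$, and any maximizer satisfies $|w|\le\eps\sqrt{\osc v}$.

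A \emph{kernel} is an even, nonnegative Schwartz function $\rho$ of integral one, and $\rho_\eta:=\eta^{-d}\rho(\cdot/\eta)$. Kernels are supported in $B$ unless stated otherwise.

\subsection{Nonlocal HJ equations}\label{sec:nonlocal}
Throughout, $\nu$ is a positive Borel measure on $\R^d\setminus\{0\}$, the map $j:\Td\times\R^d\to\R^d$ is Borel, and
\begin{itemize}
\item[\bf(N)] $\int\min\{1,|z|^2\}\,\nu(dz)<\infty$;
\item[\bf(J)] $|j(x,z)|\le C_j|z|$ and $|j(x,z)-j(y,z)|\le C_j|x-y||z|$ for all $x,y,z$.
\end{itemize}
These are the conditions (N), (J1) of \cite{DI}; condition (J2) of that paper is not needed. By dominated convergence, $\II\varphi$ is continuous for $\varphi\in C^2(\Td)$. We put
\[
r_0:=\min\{1,1/(2C_j)\},\qquad \sigma_r:=\int_{B_r}|z|^2\,\nu(dz),\qquad T_z(x):=x+j(x,z),
\]
and we write $\II_z\varphi$ for the integrand in the definition of $\II\varphi$. We also use
\[
\II(v,p,x):=\int_{\R^d}\big(v(T_z(x))-v(x)-\one_B(z)\,j(x,z)\cdot p\big)\,\nu(dz).
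\]
If $\psi$ is semiconvex, then $\II\psi(x):=\II(\psi,D\psi(x),x)\in(-\infty,+\infty]$ is defined at every point of differentiability.

The Hamiltonian is always continuous, convex in $p$ and coercive, uniformly in $x$. We fix $C_0\ge1$ with $|H(\cdot,0)|\le C_0$. We call $\delta>0$ \emph{admissible} if
\begin{equation}\label{adm}
H(x,p)\ge3\delta|p|-C_\delta\quad\text{for some constant }C_\delta.
\end{equation}
By convexity some $\delta$ is admissible, and under (A) every $\delta$ is. Testing at a maximum point of $\varphi$, and taking $\varphi=0$, we see that $|c|\le C_0$.

\begin{definition}
A bounded function $u$ is a \emph{subsolution} of \eqref{El} if
\[
\gl u^*(x)-\II\varphi(x)+H(x,D\varphi(x))\le c
\]
whenever $\varphi\in C^2(\Td)$ and $u^*-\varphi$ has a global maximum at $x$. \emph{Supersolutions} are defined symmetrically, with $u_*$. A \emph{solution} is both. A solution is \emph{minimal} if it lies below every supersolution.
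\end{definition}

This is the notion of solution used in \cite{DI}. Suprema of uniformly bounded subsolutions are subsolutions, and the usual stability under half-relaxed limits holds \cite{CIL,BI}. We also recall the following standard fact, see \cite{BI} and \cite[Theorem 2.1]{DI}.

\begin{lemma}\label{lem:test}
Let $v$ be a usc subsolution of \eqref{El}, and let $v-\varphi$ have a local maximum at $x$, where $\varphi$ is $C^2$ near $x$. Then $\gl v(x)-\II(v,D\varphi(x),x)+H(x,D\varphi(x))\le c$. The symmetric statement holds for supersolutions.
\end{lemma}

Indeed, if $\varphi(x)=v(x)$, then $v$ is the decreasing limit of functions in $C^2(\Td)$ that agree with $\varphi$ near $x$, and monotone convergence applies. In particular, by Aleksandrov's theorem, a semiconvex subsolution satisfies the inequality almost everywhere.

\subsection{Regularization}
The next two lemmas are proved in the appendices. The first is a form of the usual sup-convolution estimate, cf.\ \cite[Appendix B]{DI}.

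\begin{lemma}\label{lem:sup}
Let $v$ be bounded and usc, and let $\phi\in C^2(\R^d)$ be coercive with bounded Hessian. Then $\psi(x):=\max_w(v(x+w)-\phi(w))$ is semiconvex. Let $\psi$ be differentiable at $x$, let $w$ be a maximizer, and let $a\ge0$ satisfy
\[
\phi(w+h)\le\phi(w)+D\phi(w)\cdot h+a|h|^2\quad\text{for all }h.
\]
Then $p:=D\psi(x)=D\phi(w)$ and, for all $R\ge1$,
\[
\II(v,p,x+w)\le\II\psi(x)+C_R\big(a|w|^2+|p||w|\big)+2\nu(\R^d\setminus B_R)\osc v,
\]
where $C_R$ depends only on $R,\nu,C_j$. If $v\in C^2$, then $p=Dv(x+w)$ and the left-hand side is $\II v(x+w)$.
\end{lemma}

\begin{lemma}\label{lem:comm}
For every kernel $\rho$, not necessarily of compact support, there is a function $\varsigma$ with $\varsigma(0^+)=0$ such that, for all semiconvex $\psi$ on $\Td$ and all $\eta\in(0,1]$,
\[
\|\rho_\eta*(\II\psi)-\II(\rho_\eta*\psi)\|_\infty\le\varsigma(\eta)\Lip(\psi).
\]
\end{lemma}

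\begin{proposition}\label{prop:smooth}
Let $G$ be continuous and convex in $p$, and let $\psi$ be semiconvex with $\gl\psi-\II\psi+G(x,D\psi)\le0$ a.e. Then $\psi_\eta:=\rho_\eta*\psi$ satisfies
\[
\gl\psi_\eta-\II\psi_\eta+G(x,D\psi_\eta)\le o(1)\quad\text{as }\eta\to0,\text{ uniformly on }\Td.
\]
\end{proposition}

\begin{proof}
Convolve the inequality with $\rho_\eta$. Then use Lemma \ref{lem:comm}, Jensen's inequality and the uniform continuity of $G$ on $\{|p|\le\Lip(\psi)\}$.
\end{proof}

In \cite[Proposition C.1]{DI} this is proved under the additional assumption $\int|j(x,z)-j(y,z)|\,\nu(dz)\le C|x-y|$.

\section{Minimal solutions and duality}\label{sec:dual}

In Sections \ref{sec:dual}--\ref{sec:asym} we replace $H$ by $H-c$, so that $c=0$, and choose $C_0$ accordingly. The present section uses neither (A) nor symmetry.

\subsection{Existence}
For $\gl>0$ let $\cF_\gl$ be the set of all $\varphi\in C^2(\Td)$ with $\gl\varphi-\II\varphi+H(x,D\varphi)\le0$ pointwise, and set
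\[
u_\gl(x):=\sup_{\varphi\in\cF_\gl}\varphi(x).
\]
The constant $-C_0/\gl$ belongs to $\cF_\gl$, and every $\varphi\in\cF_\gl$ satisfies $\gl\varphi\le C_0$ at its maximum point. Hence $u_\gl$ is lsc and
\begin{equation}\label{rough}
|\gl u_\gl|\le C_0.
\end{equation}

\begin{proposition}\label{prop:min}
Let $\gl>0$.
\begin{itemize}
\item[(i)] If $g$ is continuous and $g<u_\gl$ on a compact set, then some $\varphi\in\cF_\gl$ satisfies $g<\varphi$ on that set. In particular, $u_\gl$ is the pointwise limit of functions $\varphi_n\in\cF_\gl$ with $\min u_\gl-1\le\varphi_n\le u_\gl$.
\item[(ii)] $u_\gl$ is the minimal solution of \eqref{El}.
\item[(iii)] $\min u_\gl\le0\le\sup u_\gl$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\psi$ be the maximum of finitely many $C^2$ functions, each of which satisfies the inequality defining $\cF_\gl$ wherever it equals $\psi$. Then $\psi$ is semiconvex and satisfies that inequality a.e. By Proposition \ref{prop:smooth}, after subtracting small constants, $\psi$ is a uniform limit of elements of $\cF_\gl$. In particular $\psi\le u_\gl$.

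(i) The first claim follows from this observation and compactness. For the second, write $u_\gl$ as an increasing limit of continuous functions $g_n\ge\min u_\gl$ and take $g=g_n-1/n$.

(ii) As a supremum of subsolutions, $u_\gl$ is a subsolution. If $v$ is a supersolution and $\varphi\in\cF_\gl$, testing at a minimum point of $v_*-\varphi$ gives $\varphi\le v_*$. Thus $u_\gl\le v$.

Suppose that $u_\gl$ is not a supersolution. Then there is $\varphi\in C^2(\Td)$ such that $u_\gl-\varphi$ has a strict global minimum $0$ at some $x_0$, and $\gl\varphi-\II\varphi+H(x,D\varphi)<0$ at $x_0$. For suitable small $r,\eta>0$, the function $\varphi+\eta$ satisfies this inequality in $B_r(x_0)$ and is smaller than $u_\gl$ outside. By (i), some $\varphi_1\in\cF_\gl$ exceeds $\varphi+\eta$ outside $B_r(x_0)$. The initial observation gives $\max\{\varphi_1,\varphi+\eta\}\le u_\gl$, which is false at $x_0$.

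(iii) If $\min u_\gl>0$, then (i) provides a positive $\varphi\in\cF_\gl$, and \eqref{defc} gives $c<0$. If $\sup u_\gl<0$, then for any $\varphi\in C^2(\Td)$ we have $-\II\varphi+H(x,D\varphi)\ge-\gl\sup u_\gl$ at a minimum point of $u_\gl-\varphi$, and so $c>0$.
\end{proof}

\subsection{Closed measures}
The Lagrangian $L(x,\xi):=\sup_p(\xi\cdot p-H(x,p))$ is lsc and may take the value $+\infty$. We have $L\ge-C_0$, the function $L(\cdot,0)$ is bounded, and for every $M$ there is $C_M'$ with $L\ge M|\xi|-C'_M$.

As in \cite[Appendix C]{DI}, for $x_0\in\Td$ and $k\ge0$ let $\fC(x_0,k)$ be the set of probability measures $\mu$ on $\Td\times\R^d$ such that $\int|\xi|\,d\mu<\infty$ and
\begin{equation}\label{closed}
\int\big(k\varphi-\II\varphi+\xi\cdot D\varphi\big)\,d\mu=k\varphi(x_0)\quad\text{for all }\varphi\in C^2(\Td).
\end{equation}
For $k=0$ we write $\fC(0)$. For $A>0$ we set
\[
\cP_A:=\Big\{\mu\in\fC(x_0,k)\ :\ x_0\in\Td,\ k\in[0,1],\ \int L\,d\mu\le A\Big\}.
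\]
Chebyshev's inequality and the superlinearity of $L$ give
\begin{equation}\label{ui}
\lim_{N\to\infty}\ \sup_{\mu\in\cP_A}\int_{\{L>N\}}(1+|\xi|)\,d\mu=0.
\end{equation}
The sets $\{L\le N\}$ are compact. Hence we can pass to weak limits in \eqref{closed}, and $\cP_A$ is weakly compact.

The following formula is a variant of the duality formulas of \cite{FV,IMT,DI}. Its proof is the standard minimax argument.

\begin{theorem}\label{thm:rep}
For $0<\gl\le k$ and $x_0\in\Td$,
\[
k\,u_\gl(x_0)=\min_{\mu\in\fC(x_0,k)}\int\big(L+(k-\gl)u_\gl\big)\,d\mu .
\]
\end{theorem}

\begin{proof}
Every $\varphi\in\cF_\gl$ satisfies $k\varphi-\II\varphi+\xi\cdot D\varphi\le L+(k-\gl)u_\gl$. Integrating and taking the supremum over $\varphi$, we see that the integral is at least $a:=ku_\gl(x_0)$ for every $\mu\in\fC(x_0,k)$.

For $\varphi\in C^2(\Td)$ put
\[
f_\varphi:=L+(k-\gl)u_\gl-k\varphi+\II\varphi-\xi\cdot D\varphi+k\varphi(x_0).
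\]
Let $y$ minimize $u_\gl-\varphi$ and let $\xi\in\partial_pH(y,D\varphi(y))$. Since $u_\gl$ is a supersolution,
\begin{equation}\label{dirac}
f_\varphi(y,\xi)\le k(u_\gl-\varphi)(y)+k\varphi(x_0)\le a .
\end{equation}
The function $f_\varphi$ is lsc and coercive. So the sets of probability measures $\{\int f_\varphi\,d\mu\le a+\eta\}$, $\eta>0$, are weakly compact.

These sets have the finite intersection property. Otherwise, for some $\varphi_1,\dots,\varphi_n$ and $\eta>0$, the convex set of the vectors $(\int f_{\varphi_i}d\mu)_i$, with $\int L\,d\mu<\infty$, misses $(-\infty,a+\eta)^n$. Separating the two sets, we find a convex combination $\varphi$ of the $\varphi_i$ with $\int f_\varphi\,d\mu\ge a+\eta$ for all such $\mu$. This contradicts \eqref{dirac}.

Hence some $\mu$ satisfies $\int f_\varphi\,d\mu\le a$ for all $\varphi$. The choice $\varphi=0$ gives $\int(L+(k-\gl)u_\gl)\,d\mu\le a$, and so $\int|\xi|\,d\mu<\infty$. Replacing $\varphi$ by $t\varphi$ and letting $t\to\pm\infty$ gives \eqref{closed}.
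\end{proof}

\subsection{Uniqueness}\label{sec:unique}
Consider the following condition.
\begin{itemize}
\item[\bf(U)] There is $C_1$ such that, for each $\theta\in(0,1)$ and some $C_\theta>0$,
\[
H(x,\theta p)\le\theta H(y,p)+C_1(1-\theta)+C_\theta|x-y||p|\quad\text{whenever }|x-y|\le1/C_\theta .
\]
\end{itemize}
Convexity gives $H(x,\theta p)\le\theta H(x,p)+C_0(1-\theta)$. By uniform continuity, (U) therefore always holds, with $C_1=C_0+1$, if $p$ is restricted to a bounded set. It also follows from \eqref{H1}: subdividing the segment $[x,y]$, we get
\[
|H(x,p)-H(y,p)|\le\omega(r)\big(1+|x-y|(1+|p|)/r\big)\quad\text{for all }r>0.
\]
Another example is $a(x)|p|^\gamma-f(x)$, with $\gamma>1$ and merely continuous $a>0$ and $f$.

\begin{definition}
An \emph{approximable critical subsolution} is the pointwise limit of a uniformly bounded sequence $\varphi_n\in C^2(\Td)$ with $\limsup_n\max(-\II\varphi_n+H(x,D\varphi_n))\le0$.
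\end{definition}

\begin{proposition}\label{prop:uniq}
Let $\gl\ge0$ and let $v$ be a usc subsolution of \eqref{El}. Assume that $v$ is Lipschitz or that {\rm(U)} holds. If $\gl>0$, then $v\le u_\gl$. If $\gl=0$ and $v$ is continuous, then $v$ is approximable.
\end{proposition}

\begin{proof}
Let $\psi=M_\eps v$ and $e_\eps:=M_{2\eps}v-M_\eps v$. The functions $e_\eps$ are continuous and uniformly bounded. They tend to $0$ pointwise, and uniformly if $v$ is continuous. At a point $x$ of differentiability of $\psi$, the maximizer $w$ satisfies
\[
\tfrac34|w|^2/\eps^2\le e_\eps(x),\qquad |D\psi(x)|=2|w|/\eps^2,\qquad \psi(x)\le v(x+w).
\]
If $v$ is Lipschitz, then also $|D\psi|\le\Lip(v)$. We apply Lemma \ref{lem:test} at $x+w$, then Lemma \ref{lem:sup} and (U). For small $\eps$ this gives, a.e.,
\[
\gl\theta\psi-\II(\theta\psi)+H(x,\theta D\psi)\le C_1(1-\theta)+2\nu(\R^d\setminus B_R)\osc v+C_{\theta,R}\,e_\eps=:E(x).
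\]
For $\gl=0$, the claim now follows from Proposition \ref{prop:smooth}.

For $\gl>0$, take $\mu\in\fC(x_0,\gl)$ with $\int L\,d\mu=\gl u_\gl(x_0)$. Proposition \ref{prop:smooth} and \eqref{closed} give $\gl\theta\psi(x_0)\le\gl u_\gl(x_0)+\int E\,d\mu$. Let $\eps\to0$, then $R\to\infty$, then $\theta\to1$.
\end{proof}

So, under (U), every solution $u$ of \eqref{El} with $\gl>0$ satisfies $u^*\le u_\gl\le u_*$. Hence $u_\gl$ is the only solution and it is continuous. Without (U), every Lipschitz solution equals $u_\gl$.

\section{An averaged semicontinuity estimate}\label{sec:key}

For $A\ge C_0$, let $\cT_A$ be the set of pointwise limits of sequences of functions $\varphi\in C^2(\Td)$ with $|\varphi|\le A$ and $-\II\varphi+H(x,D\varphi)\le A$.

\begin{theorem}\label{thm:key}
Assume {\rm(A)} or {\rm(B)}. For every $A\ge C_0$,
\[
\omega_A(\eps):=\sup_{u\in\cT_A,\ \mu\in\cP_A}\int(M_\eps u-u)\,d\mu\longrightarrow0\quad\text{as }\eps\to0 .
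\]
\end{theorem}

We first reduce to the class
\[
\cS_A:=\{u\in C^2(\Td)\ :\ 0\le u\le1,\ -\II u+H(x,Du)\le A\}.
\]
If $\varphi_n\to u$ pointwise and boundedly, then $M_\eps u\le\liminf M_\eps\varphi_n$. By Fatou's lemma it is thus enough to treat the smooth functions $\varphi$ above. By convexity, $u:=(\varphi+A)/(2A)$ belongs to $\cS_A$, and $M_\eps\varphi-\varphi=2A(M_{\eps\sqrt{2A}}\,u-u)$. So we may replace $\cT_A$ by $\cS_A$.

\subsection{An estimate in cones}

\begin{lemma}\label{lem:cone}
Let $\delta$ be admissible and $b\in\R^d$. Then
\[
\lim_{\eps\to0}\ \sup_{u\in\cS_A,\ \mu\in\cP_A}\int_{\{|\xi-b|\le\delta\}}\big(M_{\delta\eps}u(x-\eps b)-u(x)\big)_+\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ and a positive $N\ge\sup L(\cdot,0)$. Below, $C$ and $r$ may depend on $\theta,N,\delta,b,A$ and the data, but not on $u,\mu,\eps$.

\emph{Step 1.} There are $r>0$ and $C$ such that
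\begin{equation}\label{interior}
\theta\xi\cdot p\le H(y,p)+C\quad\text{for all $p$, if }L(\bar x,\xi)\le N\text{ and }y\in B_{4r}(\bar x).
\end{equation}
To see this, choose $P$ so that $(1-\theta)H-1-N\ge C_0$ for $|p|=P$. Then choose $r$ so that $|H(y,p)-H(\bar x,p)|\le1$ for $|p|\le P$ and $|y-\bar x|<4r$. On $\{|p|\le P\}$, the convex function $g(p):=H(y,p)-\theta\xi\cdot p$ satisfies
\[
g(p)\ge(1-\theta)H(\bar x,p)-1-N.
\]
Hence $g\ge g(0)$ on $\{|p|=P\}$. So $g$ attains its infimum in $\{|p|\le P\}$, and \eqref{interior} follows.

From now on $(\bar x,\xi)$ denotes an arbitrary point of $\{L\le N\}$, and $\eps$ is so small that $(|b|+\delta)\eps<r$.

\emph{Step 2.} For $u\in\cS_A$ and $0<t\le\eps$ put
\[
\psi_t(x):=M_{\delta t}u(x-tb)=\max_w\Big(u(x+w)-\frac{|w+tb|^2}{\delta^2t^2}\Big).
\]
This function is locally Lipschitz in $(t,x)$, and maximizers satisfy $|w+tb|\le\delta t$. At points of differentiability,
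\[
D\psi_t=\frac{2(w+tb)}{\delta^2t^2},\qquad
\partial_t\psi_t=-b\cdot D\psi_t+\frac{|w+tb|}{t}|D\psi_t|\le-b\cdot D\psi_t+\delta|D\psi_t| .
\]
Lemma \ref{lem:sup}, with $R=1$ and $a=(\delta t)^{-2}$, gives
\begin{equation}\label{shifted}
H(x+w,D\psi_t(x))\le\II\psi_t(x)+C .
\end{equation}
By \eqref{adm} and \eqref{interior}, we obtain, a.e.,
\[
\partial_t\psi_t+b\cdot D\psi_t+2\delta|D\psi_t|\le\II\psi_t+C\ \text{ in }\Td,\qquad
\theta\xi\cdot D\psi_t\le\II\psi_t+C\ \text{ in }B_{3r}(\bar x).
\]
Let $f:=\psi_\eps-u$, a continuous function with $|f|\le1$. Choose $t_0\in(0,\eps)$ with $\|\psi_{t_0}-u\|_\infty\le\eps$, and set $\Psi:=\rho_\eta*\int_{t_0}^\eps\psi_t\,dt$. This function is smooth and $0\le\Psi\le\eps$. We integrate the two inequalities in $t$, convolve, and use Lemma \ref{lem:comm}. If $\eta$ is small enough, depending on $u$, $\eps$ and $t_0$, we get
\begin{equation}\label{Psi}
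f+b\cdot D\Psi+2\delta|D\Psi|\le\II\Psi+C\eps\ \text{ in }\Td,\qquad
\theta\xi\cdot D\Psi\le\II\Psi+C\eps\ \text{ in }B_{2r}(\bar x).
\end{equation}

\emph{Step 3.} We now truncate the gradient of $\Psi$. Let $K:=4/\delta$. Choose $s>0$ so that $Ks\le\eps$ and $|f(x)-f(y)|\le\eps$ for $|x-y|\le s$. Set
\[
\Phi_0(x):=\max_w\big(\Psi(x+w)-K\sqrt{s^2+|w|^2}\big).
\]
Then $\Lip(\Phi_0)\le K$ and $\osc\Phi_0\le\eps$. Maximizers satisfy $K|w|\le2\eps$, so $|w|<r$. By concavity of the square root, Lemma \ref{lem:sup} applies with $a=K/(2\sqrt{s^2+|w|^2})$. At points of differentiability it gives
\[
p:=D\Phi_0(x)=D\Psi(x+w)=\frac{Kw}{\sqrt{s^2+|w|^2}},\qquad \II\Psi(x+w)\le\II\Phi_0(x)+C\eps .
\]
If $|w|\le s$, then $f(x)\le f(x+w)+\eps$. If $|w|>s$, then $\delta|p|\ge2$, and so $f(x)\le f(x+w)+\delta|p|$. Hence \eqref{Psi} holds a.e.\ for $\Phi_0$, with $\delta$ in place of $2\delta$ and $B_r(\bar x)$ in place of $B_{2r}(\bar x)$.

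Mollifying once more, we obtain a smooth $\Phi$ with $|D\Phi|\le K$ and $\osc\Phi\le\eps$ such that
\begin{align*}
f(x)+\xi\cdot D\Phi(x)&\le\II\Phi(x)+C\eps&&\text{if }|\xi-b|\le\delta,\\
\theta\xi\cdot D\Phi(x)&\le\II\Phi(x)+C\eps&&\text{if }L(x,\xi)\le N.
\end{align*}

\emph{Step 4.} The second inequality with $\xi=0$ gives $\II\Phi\ge-C\eps$. Therefore, for all $(x,\xi)$,
\[
\one_{\{|\xi-b|\le\delta\}}f_+\le\II\Phi-\xi\cdot D\Phi+C\eps+K|\xi|\big(1-\theta+\one_{\{L>N\}}\big).
\]
For $\mu\in\cP_A$, identity \eqref{closed} gives $\int(\II\Phi-\xi\cdot D\Phi)\,d\mu\le\osc\Phi\le\eps$. So the upper limit of the supremum in the statement is at most
\[
K\sup_{\mu\in\cP_A}\int|\xi|\big(1-\theta+\one_{\{L>N\}}\big)\,d\mu .
\]
By \eqref{ui}, this tends to $0$ as $\theta\to1$ and $N\to\infty$.
\end{proof}

\subsection{Symmetric operators}
In this subsection $\II$ is symmetric and $\mu\in\cP_A$ is fixed. Let $m$ be the projection of $\mu$ on $\Td$. We use the kernel $\rho(y)=c_d\,e^{-\sqrt{1+|y|^2}}$, for which $|D\rho|\le\rho$, and set
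\[
q:=\rho_\eps*m,\qquad h:=\sqrt q,\qquad \cE_{r,\eps}:=\int_{B_r}\int_{\Td}(h\circ T_z-h)^2\,dx\,\nu(dz).
\]
Thus $q$ is a smooth positive probability density on $\Td$, with $|Dq|\le q/\eps$ and $q\le C\eps^{-d}$. For $|z|\le r_0$, the map $T_z$ is a bi-Lipschitz homeomorphism of $\Td$ and $\det DT_z=1+O(|z|)$. By symmetry, the term $\one_B(z)\,j(x,z)\cdot p$ has integral zero over $\R^d\setminus B_r$.

\begin{lemma}\label{lem:entropy}
For $0<r\le r_0$ we have $\limsup_{\eps\to0}\eps\,\cE_{r,\eps}\le C\sigma_r$, with $C$ independent of $r$.
\end{lemma}

\begin{proof}
Let $\ell:=\log q$ and $\varphi:=\rho_\eps*\ell$. Both have Lipschitz constant at most $1/\eps$. Moreover $\int\varphi\,dm=\int q\ell\,dx\ge0$ by Jensen's inequality, so
\begin{equation}\label{logbound}
\max\ell-\int q\ell\,dx=O(|\log\eps|).
\end{equation}
Let $\bar\xi\in L^1(m)$ be the conditional mean of $\xi$ given $x$. For a smooth vector field $\beta$,
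\[
\int\beta\cdot D\varphi\,dm=\int q\,\beta\cdot D\ell\,dx+O(\Lip\beta)=-\int q\operatorname{div}\beta\,dx+O(\Lip\beta)
\]
stays bounded as $\eps\to0$. Hence $\limsup\eps|\int\xi\cdot D\varphi\,d\mu|\le\|\bar\xi-\beta\|_{L^1(m)}$, which can be made arbitrarily small. Now \eqref{closed} and \eqref{logbound} give $-\int\II\varphi\,dm\le o(1/\eps)$. By Lemma \ref{lem:comm}, $-\int q\,\II\ell\,dx\le o(1/\eps)$. The jumps with $|z|\ge r$ can be removed, since $\int q(\ell\circ T_z-\ell)\,dx\le O(|\log\eps|)$ by \eqref{logbound}. We obtain
\begin{equation}\label{ent1}
-\int_{B_r}\int q\,\II_z\ell\,dx\,\nu(dz)\le o(1/\eps).
\end{equation}
For $|z|<r$ and $\tau:=\ell\circ T_z-\ell$,
\[
\II_zq-q\,\II_z\ell=q(e^\tau-1-\tau)\ge q(e^{\tau/2}-1)^2=(h\circ T_z-h)^2 .
\]
Finally, the change of variables estimate \eqref{cv}, with $F=j(\cdot,z)$ and $g=Dq$, gives
\[
\int\II_zq\,dx=\int_0^1\!\!\int j\cdot\big(Dq(x+tj)-Dq(x)\big)\,dx\,dt\le C|z|^2\|Dq\|_{L^1}\le\frac{C|z|^2}{\eps}.
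\]
Integrate over $B_r$ and add \eqref{ent1}.
\end{proof}

\begin{lemma}\label{lem:flat}
For every $y\in\R^d$,
\[
\lim_{\eps\to0}\ \sup_{u\in\cS_A}\int|M_\eps u(x+\eps y)-M_\eps u(x)|\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
Let $\psi:=M_\eps u$ and $W:=2-\psi$, so that $1\le W\le2$ and $\Lip(W)\le2/\eps$. As in \eqref{shifted}, we have $3\delta|D\psi|\le\II\psi+C$ a.e., for an admissible $\delta$. By symmetry, for $r\le r_0$,
\[
\II\psi\le\frac12\int_{B_r}(2W-W\circ T_z-W\circ T_{-z})\,\nu(dz)+\nu(\R^d\setminus B_r).
\]
Since $j$ is odd, $|T_z(T_{-z}(x))-x|\le C_j^2|z|^2$. Hence $|W\circ T_{-z}-W\circ T_z^{-1}|\le C|z|^2/\eps$.

We use the ground state substitution familiar from Hardy inequalities, see \cite{FS}. Put $\tau:=(W\circ T_z)/W$ and $g:=(h\circ T_z)\sqrt{\det DT_z}$. A change of variables and the inequality $h^2\tau+g^2/\tau\ge2hg$ give
\begin{align*}
\int\frac{h^2}{W}\big(2W-W\circ T_z-W\circ T_z^{-1}\big)\,dx&=\int\big(h^2(1-\tau)+g^2(1-\tau^{-1})\big)\,dx\\
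&\le\int(h-g)^2\,dx\le2\int(h\circ T_z-h)^2\,dx+C|z|^2 .
\end{align*}
Multiply $3\delta|D\psi|\le\II\psi+C$ by $h^2/W$ and integrate. Tonelli's theorem applies because $\psi$ is semiconvex. We get
\[
\frac{3\delta}2\int|D\psi|\,q\,dx\le\cE_{r,\eps}+\frac{C\sigma_r}{\eps}+C+\nu(\R^d\setminus B_r).
\]
By Lemma \ref{lem:entropy}, and since $\sigma_r\to0$ as $r\to0$,
\begin{equation}\label{flat}
\lim_{\eps\to0}\ \sup_{u\in\cS_A}\ \eps\int|DM_\eps u|\,q\,dx=0 .
\end{equation}

The function $U_x(y'):=\psi(x+\eps y')$ is $2$-Lipschitz, and $\rho$ is positive. So, for $\gamma\in(0,1)$,
\[
|U_x(y)-U_x(0)|\le4\gamma+\frac1{|B_\gamma|}\int_{B_\gamma}|U_x(y+y')-U_x(y')|\,dy'\le4\gamma+C_{\gamma,y}\int_{\R^d}|DU_x|\,\rho\,dy'.
\]
The integral of $\int|DU_x|\rho\,dy'$ with respect to $m(dx)$ equals $\eps\int|D\psi|q\,dx$. Apply \eqref{flat} and let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
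Under (A), Lemma \ref{lem:cone} with $b=0$ gives
\[
\limsup_{\eps\to0}\ \sup_{u\in\cS_A,\ \mu\in\cP_A}\int(M_\eps u-u)\,d\mu\le\sup_{\mu\in\cP_A}\mu(\{|\xi|>\delta\})
\]
for every $\delta>0$. The right-hand side tends to $0$ as $\delta\to\infty$.

Under (B), suppose that $\int(M_{\eps_n}u_n-u_n)\,d\mu_n\ge2\gamma>0$ for some $\eps_n\to0$, $u_n\in\cS_A$ and $\mu_n\in\cP_A$. We may assume that $\mu_n$ converges weakly to some $\mu\in\cP_A$. Fix an admissible $\delta$. Choose finitely many $b_i$ such that the sets $\{|\xi-b_i|\le\delta\}$ cover all but $\gamma$ of the mass of each $\mu_n$. For fixed $\eps$ and large $n$ we have $\eps_n\le\delta\eps$, and hence
\begin{align*}
\gamma\le{}&\sum_i\int_{\{|\xi-b_i|\le\delta\}}\big(M_{\delta\eps}u_n(x-\eps b_i)-u_n(x)\big)_+\,d\mu_n\\
&+\sum_i\int\big|M_{\delta\eps}u_n(x-\eps b_i)-M_{\delta\eps}u_n(x)\big|\,d\mu_n .
\end{align*}
The integrands in the second sum are uniformly bounded and equi-Lipschitz. So $\mu_n$ can be replaced there by $\mu$, with an error that vanishes as $n\to\infty$. Let $n\to\infty$ and then $\eps\to0$. Lemmas \ref{lem:cone} and \ref{lem:flat} give $\gamma\le0$, a contradiction.
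\end{proof}

\section{Asymptotic analysis}\label{sec:asym}

In this section (A) or (B) holds.

\subsection{Bounds and compactness}

\begin{proposition}\label{prop:bound}
The family $\{u_\gl:0<\gl\le1\}$ is uniformly bounded.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:min}(iii) it is enough to bound the oscillation. Suppose that $R_n:=\osc u_{\gl_n}\to\infty$, and set
\[
v_n:=\frac{u_{\gl_n}-\min u_{\gl_n}+1}{R_n+1},\qquad A:=C_0+1.
\]
By Proposition \ref{prop:min}(i), \eqref{rough} and convexity, $v_n\in\cT_A$. Theorem \ref{thm:rep}, with $k=1$ and $x_0$ a minimum point of $u_{\gl_n}$, provides $\mu_n\in\fC(x_0,1)$ with
\[
\int L\,d\mu_n+\int(u_{\gl_n}-\min u_{\gl_n})\,d\mu_n=\int\gl_nu_{\gl_n}\,d\mu_n\le C_0 .
\]
Thus $\mu_n\in\cP_A$ and, since $L\ge-C_0$, also $\int v_n\,d\mu_n\to0$. Fix $\eps$ with $\omega_A(\eps)<1/4$. For large $n$ there is then $x_n$ with $M_\eps v_n(x_n)\le1/4$, and so $v_n\le1/2$ on $B_{\eps/2}(x_n)$.

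Pass to a subsequence along which $x_n$ converges, and let $\bar v$ be the upper half-relaxed limit of $v_n$. The closed set $F:=\{\bar v=1\}$, where $\bar v$ attains its maximum, is nonempty and is not all of $\Td$. By stability, $\bar v$ is a subsolution of
\[
-\II\bar v+3\delta|D\bar v|=0
\]
for every admissible $\delta$. We show that this is impossible.

Take a small closed ball that meets $F$ only at one boundary point $\hat x$. Choose $g\in C^2(\Td)$ such that $\{g\le0\}$ is this ball, $g(\hat x)=0$ and $|Dg(\hat x)|=1$. For $\kappa>0$ let $y_\kappa$ maximize $\bar v-\kappa g$. Then $0\le1-\bar v(y_\kappa)\le-\kappa g(y_\kappa)$. It follows that $y_\kappa\to\hat x$ and $1-\bar v(y_\kappa)=o(\kappa)$ as $\kappa\to0$.

Under (A), the subsolution test gives $3\delta\le\II g(\hat x)$ for every $\delta$, which is absurd. Under (B), Lemma \ref{lem:test} and symmetry give, for $r<1$,
\[
3\delta\kappa|Dg(y_\kappa)|\le C\kappa\sigma_r+\nu(\R^d\setminus B_r)\big(1-\bar v(y_\kappa)\big).
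\]
Hence $3\delta\le C\sigma_r$, which is false for small $r$.
\end{proof}

\begin{proposition}\label{prop:compact}
Every sequence $\gl_n\to0^+$ has a subsequence along which $u_{\gl_n}$ converges uniformly.
\end{proposition}

\begin{proof}
Let $|u_\gl|\le R$ for $0<\gl\le1$, and put $A:=2R+C_0+1$. Then $u_\gl\in\cT_A$. Fix $x_0$ and $\gl,\gl'\in(0,1]$. Let $\mu\in\fC(x_0,1)$ be a minimizer for $u_\gl$ in Theorem \ref{thm:rep}, so that $\mu\in\cP_A$. Using $\mu$ as a competitor for $u_{\gl'}$, we find
\begin{align*}
u_{\gl'}(x_0)-u_\gl(x_0)&\le\int(u_{\gl'}-u_\gl)\,d\mu+R(\gl+\gl')\\
&\le\|M_\eps u_{\gl'}-M_\eps u_\gl\|_\infty+\int(M_\eps u_\gl-u_\gl)\,d\mu+R(\gl+\gl').
\end{align*}
Exchanging $\gl$ and $\gl'$, we conclude that
\[
\|u_{\gl'}-u_\gl\|_\infty\le\|M_\eps u_{\gl'}-M_\eps u_\gl\|_\infty+\omega_A(\eps)+R(\gl+\gl').
\]
For each $\eps$ the functions $M_\eps u_\gl$ are uniformly bounded and equi-Lipschitz. Along a diagonal subsequence, $M_{1/i}u_{\gl_n}$ converges uniformly for every integer $i\ge1$. By Theorem \ref{thm:key}, $u_{\gl_n}$ is then uniformly Cauchy.
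\end{proof}

\subsection{Mather measures}
Every $\mu\in\fC(0)$ satisfies $\int L\,d\mu\ge0$, by \eqref{defc} and \eqref{closed}. The \emph{Mather measures} are the elements of
\[
\fM:=\Big\{\mu\in\fC(0)\ :\ \int L\,d\mu=0\Big\}.
\]
Let $\mu_{\gl,x_0}\in\fC(x_0,\gl)$ be a minimizer in Theorem \ref{thm:rep} with $k=\gl\le1$. Thus $\int L\,d\mu_{\gl,x_0}=\gl u_\gl(x_0)$, and $\mu_{\gl,x_0}\in\cP_{C_0}$. By Proposition \ref{prop:bound} and the lower semicontinuity of $L$, all weak limit points of $\mu_{\gl,x_0}$ as $\gl\to0^+$ lie in $\fM$. In particular $\fM\ne\emptyset$.

Let $\mathfrak S$ be the set of approximable critical subsolutions $w$ such that $\int w\,d\mu\le0$ for all $\mu\in\fM$.

\subsection{Convergence}

\begin{theorem}\label{thm:conv}
The set $\mathfrak S$ has a largest element $u_0$. It is a solution of \eqref{E0}, and $u_\gl\to u_0$ uniformly as $\gl\to0^+$.
\end{theorem}

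\begin{proof}
Let $v$ be the uniform limit of $u_{\gl_n}$ for some $\gl_n\to0^+$. By stability $v$ solves \eqref{E0}. In view of Proposition \ref{prop:compact}, it is enough to show that $v$ is the largest element of $\mathfrak S$.

The function $v$ is lsc, so it is an increasing limit of continuous functions $g_n$. Proposition \ref{prop:min}(i) provides $\varphi_n\in\cF_{\gl_n}$ with
\[
g_n-\|v-u_{\gl_n}\|_\infty-1/n<\varphi_n\le u_{\gl_n}.
\]
These functions are uniformly bounded and converge pointwise to $v$, so $v$ is approximable. For $\mu\in\fM$, identity \eqref{closed} gives $\gl_n\int\varphi_n\,d\mu\le\int L\,d\mu=0$. Hence $v\in\mathfrak S$.

Now let $w\in\mathfrak S$ and $x_0\in\Td$. Insert the smooth functions approximating $w$ in \eqref{closed} for $\mu_n:=\mu_{\gl_n,x_0}$. Passing to the limit in the approximation, with $n$ fixed, we get
\[
u_{\gl_n}(x_0)\ge w(x_0)-\int w\,d\mu_n\ge w(x_0)-\int M_\eps w\,d\mu_n .
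\]
Along a subsequence $\mu_n$ converges weakly to some $\mu\in\fM$. The function $M_\eps w$ is continuous, and $w\in\cT_A$ for some $A$. Therefore
\[
v(x_0)\ge w(x_0)-\int M_\eps w\,d\mu\ge w(x_0)-\omega_A(\eps).
\]
Letting $\eps\to0$ gives $v\ge w$.
\end{proof}

Theorem \ref{thm1} follows from Propositions \ref{prop:min} and \ref{prop:uniq} and Theorem \ref{thm:conv}. Under (U), $u_0$ is continuous, and by Proposition \ref{prop:uniq} it is the largest continuous subsolution of \eqref{E0} with nonpositive integral against every Mather measure.

\section{Applications and counterexamples}\label{sec:ex}

\subsection{The Lipschitz case}\label{sec:recover}
Let $H$ be continuous and convex, not necessarily coercive. Suppose, as in \cite{DI}, that for some constant $c_0$ on the right-hand side and every $\gl\in[0,1)$, equation \eqref{El} has continuous solutions, all of them $\kappa$-Lipschitz. As in that paper, let $\widetilde H:=\max\{H,|p|^2-k\}$, with $k$ so large that $\widetilde H=H$ for $|p|\le\kappa$. Then $\widetilde H$ satisfies (A), and the given solutions also solve the equations for $\widetilde H$.

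The solution for $\gl=0$ shows that $c_0$ is the critical constant of $\widetilde H$. Indeed, the supersolution test gives $c\ge c_0$, and the argument of Proposition \ref{prop:uniq} gives $c\le c_0$. So for $\gl>0$ the given solutions are the minimal ones, and Theorem \ref{thm1} yields \cite[Theorem 1]{DI}.

If $\II=0$ and $H$ is coercive, all usc subsolutions are Lipschitz, and we recover the theorem of \cite{DFIZ} on the torus.

\subsection{A solution that is not Lipschitz}
\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $-\II e^{2\pi ikx}=2\pi|k|e^{2\pi ikx}$ on $\T^1$. The function
\[
F(\zeta):=\log\big(1-\tfrac12\log(1-\zeta)\big)
\]
is holomorphic in the unit disc and continuous on its closure except at $1$. Moreover $F(0)=0$, and as $\zeta\to1$ we have $\operatorname{Re}F\to+\infty$ and $\operatorname{Im}F\to0$.

For $t\le1$ write $F(te^{2\pi ix})=g_t(x)+i\tilde g_t(x)$, and let $v_t$ be the primitive of $g_t+\tilde g_t$ with mean zero. For $t<1$, Fourier series give $-\II v_t=\tilde g_t-g_t$. Hence
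\[
-\II v_t+|v_t'|=f_t:=2\tilde g_t+2(g_t+\tilde g_t)_- .
\]
As $t\to1$, $f_t$ converges uniformly to a continuous function $f$. Also $v_t\to v_1$ uniformly, since $|F(te^{2\pi ix})|\le C+|\log|x||$ for $|x|\le1/2$. Thus $H(x,p):=|p|-f(x)$ has critical constant $0$, and $v_1$ solves \eqref{E0}. But $v_1'(x)\to+\infty$ as $x\to0$.
\end{proof}

\subsection{An equation without continuous solutions}
The construction is modelled on Lebesgue's spine.

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $j(x,z)=z$ and $\nu(dz)=|z|^{-3-s}dz$; the normalizing constant is immaterial. The density of $\nu$ exceeds $1$ on $[-\frac12,\frac12]^3$. Therefore, if $v-\varphi$ has a global maximum at $x$,
\begin{equation}\label{doeblin}
\II(v,D\varphi(x),x)\le\II\varphi(x)-\Big(\max(v-\varphi)-\int_{\T^3}(v-\varphi)\Big),
\end{equation}
and symmetrically at a global minimum.

\emph{The Hamiltonian.} Let $P=0$ and $P'=(\frac12,0,0)$. Divide the open segment from $P$ to $P'$ into consecutive segments $S_n=[a_n,a_{n+1}]$, $n\in\Z$, of length $l_n=2^{-|n|}/6$. Let $S'$ be the complementary closed arc of the circle $\{x_2=x_3=0\}$. Set $\kappa_n:=|n|+1$ and $D_0:=3\sum\kappa_nl_n$. Choose a smooth $g$ with $g(P)-g(P')=D_0+2$, and let $C_g:=\|Dg\|_\infty+\|\II g\|_\infty$. We take
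\[
H(x,p):=|p-Dg(x)|+\II g(x)+K(x,p),\qquad K(x,p):=\sum_n\Lambda_n\chi_n(x)(|p|-\kappa_n)_+ ,
\]
with $\Lambda_n>0$ and continuous $\chi_n\ge0$ chosen below. The sum is finite on bounded sets of $p$, so $H$ is continuous, convex and coercive.

Let $\Gamma\ge0$ be periodic, smooth outside $\Z^3$, and equal to $1/|x|$ near $0$. In the sense of distributions on $\R^3$, $-\II|x|^{-1}$ is a positive multiple of $|x|^{-1-s}$. Since $1<s<2$, it follows that $\II\Gamma$ is integrable and $\II\Gamma+|D\Gamma|\le C_\Gamma$ for some $C_\Gamma>0$. So, for smooth $\alpha\ge0$, the potential $G=\Gamma*\alpha$ satisfies
\begin{equation}\label{barrier}
\II G+|DG|\le C_\Gamma\int\alpha .
\end{equation}
Put $G_0:=2C_g+\osc g+1$. The potential of the length measure of $S_n$ is infinite on $S_n$ and bounded near $S'$. Mollifying small multiples of these measures, we find smooth $\alpha_n\ge0$ whose potentials $G_n$ satisfy
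\[
G_n>G_0\text{ on }S_n,\qquad\sum G_n\le\tfrac18\text{ on }S',\qquad C_\Gamma\sum\int\alpha_n\le\tfrac18 .
\]
Let $V_n$ be the open $\varrho_n$-neighborhood of $S_n$, with $\varrho_n\le l_n$ so small that $G_n>G_0$ on $V_n$. Choose $\chi_n$ with $\{\chi_n>0\}=V_n$. Let $B^n$ be the closed ball with center $a_n$ and radius $\frac12\min\{\varrho_{n-1},\varrho_n\}$.

If $\Lambda_n$ is large enough, every continuous subsolution $u$ of
\[
-\II u+\Lambda_n\chi_n(|Du|-\kappa_n)_+=2C_g
\]
with $\osc u\le2C_g$ satisfies
\begin{equation}\label{chain}
\max_{B^n}u\le\max_{B^{n+1}}u+3\kappa_nl_n .
\end{equation}
Otherwise, take counterexamples with $\Lambda_n\to\infty$, normalized by $\max_{B^{n+1}}u=0$. Their upper half-relaxed limit $\bar u$ is a subsolution of $|D\bar u|=\kappa_n$ in the convex set $V_n$, and so it is $\kappa_n$-Lipschitz there. But $\bar u(a_{n+1})\le0$, while $\bar u\ge3\kappa_nl_n$ at a point of $B^n$, which is within $2l_n$ of $a_{n+1}$. This is a contradiction, and it fixes the choice of $\Lambda_n$.

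\emph{Nonexistence.} Let $0\le\gl\le1/(4C_g)$ and let $u$ be a continuous solution of $\gl u-\II u+H(x,Du)=a$. Test with constants at the extremal points of $u$, and use Lemma \ref{lem:test} and \eqref{doeblin}. This gives $\osc u\le2C_g$ and $a-\gl u\le C_g$. So \eqref{chain} holds for all $n$, and summing we get
\begin{equation}\label{upper}
u(P)\le u(P')+D_0 .
\end{equation}

Let $w:=u-g$ and $x\in S'\setminus\{P,P'\}$. Let $G'$ be the potential of a mollified small multiple of $\delta_P+\delta_{P'}$, chosen so that $G'>G_0$ at $P$ and $P'$, $G'(x)\le\frac18$, and the right-hand side of \eqref{barrier} is at most $\frac18$. For large $N$, the function $G:=G'+\sum_{|n|\le N}G_n$ exceeds $G_0$ on all the $V_n$. It also satisfies $G(x)\le\frac14$ and $\II G+|DG|\le\frac14$.

At a minimum point $y$ of $w+G$ we have $G(y)\le\osc w+\frac14<G_0$, so $K(y,\cdot)=0$. Test $u$ with $g-G$ at $y$, and with $g$ at a maximum point $y'$ of $w$. By \eqref{doeblin},
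\[
\gl u(y')+\max w-\int w\le a\le\gl u(y)+\tfrac14+\min(w+G)-\int w .
\]
Hence $\max w-w(x)\le\frac12+2\gl C_g\le1$. Letting $x$ tend to $P$, we get $w(P)\ge w(P')-1$, that is, $u(P)\ge u(P')+D_0+1$. This contradicts \eqref{upper}.
\end{proof}

\subsection{Divergence without symmetry}
If $\II$ is not symmetric, its compensator can hide a drift that cancels the coercivity of $H$.

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
Write $x=(s,x')$, $x'=(r,\vartheta)$ and $p=(p_1,p')$, with $s\in[-\frac12,\frac12]$. Take $j(x,z)=2z$ and $\nu=\delta_{e_1/2}$, so that $-\II u=\partial_su$ on $\T^3$. On $\T^2$ let
\[
b(x'):=\Big(-\frac1\pi\sin^2\pi r,\ \frac1{2\pi}\sin\pi r\cos\pi r\Big),\qquad\gamma(x'):=\cos2\pi\vartheta .
\]
Along the flow of $b$, the quantity $2\pi\vartheta$ increases in time $t$ by $\log|Y_t(r)|$, where $Y_t(r):=(\cos\pi r+t\sin\pi r,\ \sin\pi r)$. So the solution of $\gl h-b\cdot Dh=\gl\gamma$ is
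\[
h_\gl(r,\vartheta)=\gl\int_0^\infty e^{-\gl t}\cos\big(2\pi\vartheta+\log|Y_t(r)|\big)\,dt .
\]
We have $|h_\gl|\le1$. Since $|\partial_r\log|Y_t||\le\pi(1+t)^2$, we also have $|Dh_\gl|\le C\gl^{-2}$ for $\gl\le1$. Moreover,
\[
h_\gl(\tfrac12,0)=\operatorname{Re}\Big(\gl^{-i}\int_0^\infty e^{-\tau}\tau^i\,d\tau\Big)+o(1).
\]
The last integral is the value of Euler's Gamma function at $1+i$, which is nonzero. So $h_\gl(\frac12,0)$ has no limit.

Choose nonnegative periodic functions $V,W,Z$ of $s$, with $V,W$ continuous and $Z$ smooth, such that
\begin{align*}
&V=0\text{ for }|s|\le\tfrac14,&&V\ge30\text{ for }|s|\ge\tfrac38,\\
&W=|s|^{1/4}\text{ for }|s|\le\tfrac18,&&W=0\text{ for }|s|\ge\tfrac14,\\
&Z(0)=0,&&Z\ge4\text{ for }|s|\ge\tfrac18 .
\end{align*}
Set $G:=\gamma+Z$ and
\begin{gather*}
F(x,p):=\max\big\{p_1+\tfrac12|p|-V(s),\ -b(x')\cdot p'-W(s)\big\},\\
H(x,p):=F(x,p+DG(x))-p_1 .
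\end{gather*}
Then $H$ is convex and coercive, and it satisfies \eqref{H1}. Since $F(x,0)=0$, the function $-G$ is a smooth solution of \eqref{E0} with $c=0$. For $w=u+G$, equation \eqref{El} reads
\begin{equation}\label{Feq}
\gl(w-G)+F(x,Dw)=0 .
\end{equation}
We claim that $u_\gl(0,x')=h_\gl(x')-\gamma(x')$ for small $\gl$. This will complete the proof.

On $\{s=0\}$, a smooth subsolution of \eqref{Feq} satisfies $\gl w-b\cdot D_{x'}w\le\gl\gamma$, and hence $w\le h_\gl$. This gives one inequality.

For the other, let $\eps:=\gl^3$ and $w:=(1-|s|/\eps)_+\,h_\gl(x')+\phi(s)$. Here $\phi$ is continuous and periodic, with
\[
\phi=-2s/\eps\ \text{ for }|s|\le\eps,\qquad\phi=-\sgn(s)(2+|s|-\eps)\ \text{ for }\eps\le|s|\le\tfrac38,
\]
and $\phi$ is affine on $[\frac38,\frac58]$, where its slope lies in $[0,19]$. Note that $|w|\le3$ and $w-G\le4$. For small $\gl$,
\[
\partial_sw+\tfrac12|Dw|\le
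\begin{cases}
-\frac1{2\eps}+\frac C{2\gl^2}\le-1&\text{if }|s|<\eps,\\
-\frac12&\text{if }\eps<|s|<\frac38,\\
29&\text{if }|s|>\frac38 .
\end{cases}
\]
So $\gl(w-G)+\partial_sw+\frac12|Dw|\le V$ a.e. Next,
\[
\gl(w-G)-b\cdot D_{x'}w=\gl\big((1-|s|/\eps)_+\gamma+\phi-\gamma-Z\big)\le
\begin{cases}
3\gl|s|/\eps&\text{if }|s|\le\eps,\\
4\gl&\text{if }\eps\le|s|\le\frac18,\\
0&\text{if }|s|\ge\frac18 .
\end{cases}
\]
The right-hand side is at most $W$ for small $\gl$, because $\eps^{1/4}=\gl^{3/4}$. Thus $w$ is a Lipschitz a.e.\ subsolution of the convex first-order equation \eqref{Feq}. Mollifying, we get $w-G\le u_\gl$. Since $w=h_\gl$ on $\{s=0\}$, the claim follows.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not characterize the nonsymmetric operators for which coercivity suffices. Without (U), we make no claim about solutions that are neither minimal nor Lipschitz.
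\end{remark}

\appendix

\section{Sup-convolutions}

\begin{proof}[Proof of Lemma \ref{lem:sup}]
Semiconvexity follows from the bound on $D^2\phi$. Let $y=x+w$. We have $\psi(x')\ge v(y)-\phi(y-x')$, with equality at $x'=x$. Hence $D\psi(x)=D\phi(w)$. If $v\in C^2$, maximality of $w$ also gives $Dv(y)=D\phi(w)$.

Put $h:=j(y,z)-j(x,z)$, so that $|h|\le C_j|w||z|$. Then
\[
v(T_z(y))\le\psi(T_z(x))+\phi(w+h),\qquad v(y)=\psi(x)+\phi(w).
\]
Therefore
\[
v(T_z(y))-v(y)-p\cdot j(y,z)\le\psi(T_z(x))-\psi(x)-p\cdot j(x,z)+a|h|^2 .
\]
Integrate this over $B$. On $B_R\setminus B$ the compensators are absent, which produces the additional error $|p||h|$. On $\R^d\setminus B_R$ use $\osc\psi\le\osc v$.
\end{proof}

\section{The commutator estimate}

We start with an elementary inequality, valid on $\R^d$ and on $\Td$. Let $k$ be a vector field with $\|k\|_\infty\le\tau$ and $\Lip(k)\le\tau$, where $\tau\le1/2$, and let $S(y):=y+k(y)$. Then, for $(\alpha,\alpha')=(1,\infty)$ or $(\infty,1)$,
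\begin{equation}\label{cv}
\Big|\int F\cdot(g\circ S-g)\,dy\Big|\le C\tau\,\|F\|_{W^{1,\alpha}}\|g\|_{L^{\alpha'}} .
\end{equation}
Indeed, the maps $y+tk(y)$, $t\in[0,1]$, are uniformly bi-Lipschitz homeomorphisms. A change of variables shows that the integral equals
\[
\int\big(F-(F\circ S)\det DS\big)\cdot(g\circ S)\,dy.
\]
It remains to note that $\|F-F\circ S\|_{L^\alpha}\le C\tau\|DF\|_{L^\alpha}$ and $|\det DS-1|\le C\tau$.

\begin{proof}[Proof of Lemma \ref{lem:comm}]
We may assume $\Lip(\psi)\le1$. Fix $x$ and $z$, and write $j(y)=j(y,z)$. The quantity $R_z:=\rho_\eta*(\II_z\psi)(x)-\II_z(\rho_\eta*\psi)(x)$ equals
\[
\int_{\R^d}\rho_\eta(x-y)\Big(\psi(y+j(y))-\psi(y+j(x))-\one_B(z)D\psi(y)\cdot(j(y)-j(x))\Big)\,dy .
\]
By (J), $|R_z|\le C\eta|z|$. For $|z|\ge1$ we also have $|R_z|\le\osc\psi\le C$.

We claim that $|R_z|\le C|z|^2$. This is clear from the first bound if $|z|\ge r_0$. For $|z|<r_0$ we may assume, by approximation, that $\psi$ is smooth. Set
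\[
F(y):=\rho_\eta(x-y)(j(y)-j(x)),\qquad k_t(y):=tj(y)+(1-t)j(x).
\]
Then
\[
R_z=\int_0^1\!\!\int F(y)\cdot\big(D\psi(y+k_t(y))-D\psi(y)\big)\,dy\,dt .
\]
Since $|j(y)-j(x)|\le C_j|z||x-y|$, we have $\|F\|_{W^{1,1}}\le C|z|$, uniformly in $\eta\le1$. The claim follows from \eqref{cv} with $\tau=C_j|z|$.

By semiconvexity, $\II_z\psi$ is bounded below by a multiple of $-\min\{1,|z|^2\}$. So Tonelli's theorem allows us to integrate in $z$, and the lemma holds with
\[
\varsigma(\eta):=C\int\min\{|z|^2,\ \eta|z|,\ 1\}\,\nu(dz).
\]
This tends to $0$ by (N) and dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} G.~Barles and C.~Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{BKLT} G.~Barles, S.~Koike, O.~Ley and E.~Topp, \emph{Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians}, Calc. Var. Partial Differential Equations 54 (2015), 539--572.

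\bibitem{BLT} G.~Barles, O.~Ley and E.~Topp, \emph{Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior}, Nonlinearity 30 (2017), 703--734.

\bibitem{CLLT} A.~Ciomaga, T.~M.~L\^e, O.~Ley and E.~Topp, \emph{Improved regularity for nonlocal Hamilton--Jacobi equations with superlinear Hamiltonians}, arXiv:2609.16918 (2026).

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DFIZ} A.~Davini, A.~Fathi, R.~Iturriaga and M.~Zavidovique, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation}, Invent. Math. 206 (2016), 29--55.

\bibitem{DI} A.~Davini and H.~Ishii, \emph{The vanishing discount problem for nonlocal Hamilton--Jacobi equations}, arXiv:2504.11789 (2025).

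\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FV} W.~H.~Fleming and D.~Vermes, \emph{Convex duality approach to the optimal control of diffusions}, SIAM J. Control Optim. 27 (1989), 1136--1155.

\bibitem{FS} R.~L.~Frank and R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{IMT} H.~Ishii, H.~Mitake and H.~V.~Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 1: the problem on a torus}, J. Math. Pures Appl. 108 (2017), 125--149.

\bibitem{IS} H.~Ishii and A.~Siconolfi, \emph{The vanishing discount problem for Hamilton--Jacobi equations in the Euclidean space}, Comm. Partial Differential Equations 45 (2020), 525--560.

\bibitem{LPV} P.-L.~Lions, G.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript (1987).

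\bibitem{MT} H.~Mitake and H.~V.~Tran, \emph{Selection problems for a discount degenerate viscous Hamilton--Jacobi equation}, Adv. Math. 306 (2017), 684--703.

\bibitem{Z} B.~Ziliotto, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation: a counterexample}, J. Math. Pures Appl. 128 (2019), 330--338.

\end{thebibliography}

\end{document}
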